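\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\E{{\mathcal E}}
\def\V{{\mathcal V}}
\def\Q{{\mathcal Q}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\gr{\operatorname{gr}}
\def\dist{\operatorname{dist}}
\def\WF{\operatorname{WF}}
\def\vol{d\mathrm{vol}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\def\fin{$\blacksquare$\bigskip}

\begin{document}

\title{ON THE ANALYTICITY OF SOLUTIONS OF THE COHOMOLOGICAL EQUATION OVER
ACCESSIBLE PARTIALLY HYPERBOLIC DIFFEOMORPHISMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
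\maketitle

\begin{abstract}
\noindent We prove a real analytic Liv\v sic theorem for partially hyperbolic
systems with center of any dimension. Let $f$ be a real analytic, accessible,
partially hyperbolic diffeomorphism satisfying a bunching condition. If
$\varphi$ is real analytic, then so is every continuous solution of
$u\circ f-u=\varphi$. The bunching condition is weaker than the one under which
Wilkinson proved $C^\infty$ regularity, so this supplies the analytic case left
open in her work. We then extend the result to equations twisted by a linear
cocycle, and deduce that smooth invariant tensor fields are real analytic.
\end{abstract}

\section{Introduction}

\subsection{Statement of Results}

Let $M$ be a closed connected analytic manifold and $f$ an analytic
diffeomorphism of $M$; throughout, analytic means real analytic. We assume that
$f$ is {\bf partially hyperbolic}: there is a continuous invariant splitting
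$TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, and a Riemannian metric in
which
$$|Df\,v^s|<\min(1,|Df\,v^c|),\qquad |Df\,v^u|>\max(1,|Df\,v^c|)$$
for all unit vectors $v^*\in E^*_x$. The bundles $E^s$ and $E^u$ are H\"older
continuous and tangent to the stable and unstable foliations. One calls $f$
{\bf accessible} if any two points are joined by a path made of finitely many
arcs, each lying in a stable or an unstable leaf.

We study the regularity of continuous solutions $u$ of
\begin{equation}\label{coh}
u\circ f-u=\varphi
\end{equation}
when $\varphi$ is analytic. For Anosov diffeomorphisms $u$ is analytic, by a
theorem of de la Llave \cite{Ll}. Wilkinson \cite{Wi} extended the H\"older,
$C^r$ and $C^\infty$ theory to accessible partially hyperbolic diffeomorphisms,
and left the analytic case open. For $n\in\Z$ put
$$K_n(x)=\|Df^n|E^c_x\|\;\|(Df^n|E^c_x)^{-1}\|.$$

\begin{definition}\label{bunch}
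We say that $f$ is {\bf bunched} if there are $\alpha\in(0,1]$ and $n\ge1$ such
that $E^s$ and $E^u$ are $\alpha$-H\"older and, for every $x\in M$,
$$K_n(x)\,\|Df^n|E^s_x\|^\alpha<1,\qquad
K_{-n}(x)\,\|Df^{-n}|E^u_x\|^\alpha<1.$$
\end{definition}

\begin{theorem}\label{t1}
Let $f$ be analytic, partially hyperbolic, accessible and bunched. If
$\varphi:M\to\R$ is analytic, then every continuous solution of \eqref{coh} is
analytic.
\end{theorem}

The same holds for twisted equations. Fix $\nu<1$ such that $\|Df^n|E^s\|$ and
$\|Df^{-n}|E^u\|$ are at most $C\nu^n$ for $n\geq0$. For real $\kappa>0$ we write
$C^\kappa$ for the usual H\"older class.

\begin{theorem}\label{t2}
Let $f$ be as in Theorem \ref{t1}. Let $A$ be an analytic automorphism, covering
$f$, of an analytic vector bundle over $M$, with $\|A^n\|\le C\tau^{|n|}$ for
$n\in\Z$. Let $\kappa>0$ satisfy $\tau\nu^\kappa<1$. If $u$ is a $C^\kappa$
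section and $u-A\circ u\circ f^{-1}$ is analytic, then $u$ is analytic.
\end{theorem}

These theorems have the following consequences.

\begin{corollary}\label{cor}
{\bf (A)} Let $f_0$ be a partially hyperbolic diffeomorphism whose derivative is
isometric on $E^c$ for some continuous metric. Then Theorems \ref{t1} and
\ref{t2} apply to every accessible analytic $f$ in a $C^1$ neighborhood of $f_0$.

\medskip
{\bf (B)} If $f$ is as in Theorem \ref{t1}, every $f$-invariant $C^\infty$ tensor
field is analytic.

\medskip
{\bf (C)} If $f$ is as in Theorem \ref{t1} and preserves a positive continuous
volume density, then this density is analytic. Moreover, for analytic $\varphi$,
every measurable solution of \eqref{coh} agrees almost everywhere with an
analytic one.
\end{corollary}

\subsection{Remarks}

The smooth regularity theorem \cite[Theorem A.IV]{Wi} gives $C^r$ solutions when
$f$ is strongly $r$-bunched, hence $C^\infty$ solutions when this holds for every
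$r$. Strong $r$-bunching implies $K_n\le C_r\Lambda^{2|n|/r}$, where
$\Lambda=\max\|Df^{\pm1}\|$. So it implies Definition \ref{bunch} once $r$ is
large. Thus, for analytic data, Theorem \ref{t1} gives analyticity whenever that
theorem gives $C^\infty$ regularity.

\bigskip

Part (A) of the corollary covers the accessible analytic maps which are $C^1$
close to a compact group extension of an Anosov diffeomorphism, or to the time
one map of a frame flow in negative curvature. We assume neither dynamical
coherence nor local accessibility, and no invariant measure is used.

\bigskip

Accessibility cannot be omitted, and the threshold $\tau\nu^\kappa=1$ cannot be
moved; see section \ref{examples}. We do not know whether bunching is necessary.
For $\alpha=1$ Definition \ref{bunch} is center bunching of an iterate of $f$,
and for $\alpha<1$ it is a stronger requirement.

\subsection{Background}

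The study of \eqref{coh} over Anosov systems goes back to Liv\v sic \cite{Li}.
Smoothness of solutions was proved by de la Llave, Marco and Moriy\'on
\cite{LMM}, and again by Journ\'e \cite{Jo}; analyticity was proved in \cite{Ll}.
These proofs start from regularity along the two foliations and use that
$E^s\oplus E^u=TM$. In the partially hyperbolic case, $C^\infty$ regularity was
obtained by Katok and Kononenko \cite{KK} for certain systems with smooth
bundles, by Dolgopyat \cite{Do} for compact group extensions, and by Wilkinson
\cite{Wi} under accessibility and bunching. Twisted equations are studied by
Kalinin and Sadovskaya \cite{KS}. For microlocal methods in the Anosov case see
\cite{GJ,GL,LP}.

Our tools come from CR geometry. We use the Gaussian kernel in the manner of
Baouendi and Treves \cite{BT}, and Bishop's equation \cite{Bi} for discs with
boundary on two manifolds, as in the edge of the wedge theorem of Ayrapetyan and
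Henkin \cite{AH}. The propagation argument is modeled on those of Hanges and
Treves \cite{HT} and Tr\'epreau \cite{Tr}. Lemma \ref{carry} is a curved version
of Matsuzawa's description of analytic functionals by the heat kernel \cite{Ma},
and Lemma \ref{char} is a microlocal form of the Fourier decay used in
\cite{Ll}. The new ingredient is an induction on scales which alternates
Bishop's equation with the dynamics.

\subsection{Outline of the Paper}

Analytic singularities propagate along a $C^1$ flow when the solution extends
holomorphically in time along that flow. The stable and unstable foliations are
too rough for this. In section 2 we construct $C^1$ flows which can replace
them. We deform $M$ by an amount $r$ in the imaginary stable and unstable
directions. An iterate of $f$ enlarges such a deformation but makes it rough in
the directions of $E^s\oplus E^u$. Attaching holomorphic strips removes this
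roughness at a bounded cost, and bunching controls the center direction. We can
therefore pass from arbitrarily small scales to a fixed one. In section 3,
accessibility shows that the resulting flows leave no room for singularities.

\section{Propagation of Analytic Singularities}

In this section $f$ is analytic, partially hyperbolic and bunched, but need not
be accessible. By Grauert's theorem \cite{Gr} we may assume $M\subset\R^N$, and
we use the induced metric. Let $u:M\to\R^\ell$ be of class $C^\kappa$ and satisfy
\begin{equation}\label{eq}
u=A_n\,(u\circ f^n)+\varphi_n
\end{equation}
for $n=\pm1$, where the matrices $A_{\pm1}$ and the vectors $\varphi_{\pm1}$ are
analytic. By iteration \eqref{eq} holds for all $n\in\Z$. We assume that
$\sup_M|A_n|\le C\tau^{|n|}$ and $\tau\nu^\kappa<1$.

Let $\mu=u\,\vol_M$, a vector valued measure on $\R^N$, and let $\WF(\mu)$ be its
analytic wave front set, that is, the union of those of its components.

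\begin{theorem}\label{prop}
There is a family $\V$ of bounded $C^1$ vector fields on $\R^N$, tangent to $M$,
such that

(i) their span at each $x\in M$ contains $E^s_x\oplus E^u_x$;

(ii) $\xi\cdot V(x)=0$ for all $(x,\xi)\in\WF(\mu)$ and $V\in\V$;

(iii) $\WF(\mu)$ is invariant under the cotangent lifts of their flows.
\end{theorem}

We deduce this from the following proposition.

\begin{proposition}\label{flows}
There are $\beta\in(0,1)$ and a finite family $\E$ of continuous vector fields
spanning $E^s\oplus E^u$ with the following property. For each $v\in\E$ and each
small $r>0$ there is a map $Z(\zeta,x)\in\C^N$, holomorphic in $\zeta$ near the
disc $|\zeta|\le r/2$ and uniformly $C^{1,\beta}$ in $x\in\R^N$, such that

(a) for real $t$, $Z(t,\cdot)$ is the flow of a bounded $C^1$ vector field $V$
tangent to $M$, and $V|_M\to v$ as $r\to0$;

(b) $Z(\zeta,x)-x$ is bounded and $|D_xZ-I|\le1/4$;

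(c) for every $\theta>0$ there is $C_\theta$ such that, for $|\zeta|\le r/2$ and
all entire $H$,
$$\Big|\int H\,d\mu\Big|\le C_\theta\sup\{|H(Z(\zeta,x)+\omega)|:
\dist(x,M)\le1,\ \omega\in\C^N,\ |\omega|\le\theta\}.$$
\end{proposition}

We need two classical facts. Write $z^2=\sum z_j^2$ and, for $\lambda>0$,
\begin{gather*}
W(\lambda,z)=\int e^{-\lambda(z-x')^2}d\mu(x'),\\
\F(\lambda,x,\xi)=\int e^{-\lambda(x'-x)^2-2i\lambda\xi\cdot(x'-x)}d\mu(x')
=e^{-\lambda\xi^2}W(\lambda,x-i\xi).
\end{gather*}
First, a point $(x_0,\xi_0)$ with $\xi_0\ne0$ lies outside $\WF(\mu)$ if and only
if $|\F|\le Ce^{-c\lambda}$ for real $(x,\xi)$ near it, with $c>0$
\cite[Theorem 9.6.3]{Ho}.

Second, let $y_1,\dots,y_J\in\R^N\setminus\{0\}$, $J\ge1$, and suppose that every
$\xi$ with $(x_0,\xi)\in\WF(\mu)$ satisfies $\xi\cdot y_j>0$ for some $j$. Then
near $x_0$, $\mu$ is a sum of boundary values of holomorphic functions of slow
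growth on wedges of directions $y_1,\dots,y_J$
\cite[Corollary 8.4.13, Theorem 8.4.15]{Ho}. Cutting off and moving the $j$-th
integral to $\R^N+ity_j$, we find $t_0>0$ such that
\begin{equation}\label{shift}
|W(\lambda,x+iy)|\le C_t\max_j e^{\lambda|y-ty_j|^2}
\qquad(|x-x_0|<t_0,\ |y|<t_0,\ 0<t<t_0).
\end{equation}

\pf{Theorem \ref{prop}} Let $\V$ consist of all the fields $V$ of Proposition
\ref{flows}. Linear subspaces are closed, so (a) gives (i).

Suppose $\xi_0\cdot V(x_0)\ne0$, and take a small real $s$ with
$s\,\xi_0\cdot V(x_0)<0$. For $z=Z(is,x')=x'+isV(x')+O(s^2)$, with $x'$ in a
compact set and $(x,\xi)$ near $(x_0,\xi_0)$, we have
\begin{equation}\label{phase}
\re[-(z-x)^2-2i\xi\cdot(z-x)]=-|x'-x|^2+2s\,\xi\cdot V(x')+O(s^2)\le-c<0.
\end{equation}
By (c) with $\theta$ small, $\F$ decays exponentially. This proves (ii).

Now let $(x_0,\xi_0)\notin\WF(\mu)$, $\xi_0\neq0$. By compactness we can choose
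the $y_j$ in \eqref{shift} with $\xi_0\cdot y_j<0$. Taking $y=-\delta\xi$ and $t$
a small multiple of $\delta$ gives
\begin{equation}\label{small}
|\F(\lambda,x,\delta\xi)|\le C_\delta e^{-c\lambda\delta^2}
\end{equation}
for all small $\delta>0$ and all $(x,\xi)$ in a neighborhood of $(x_0,\xi_0)$.
Neither $c$ nor the neighborhood depends on $\delta$. Put
$$x_\zeta=Z(\zeta,x),\qquad \xi_\zeta={}^tD_xZ(\zeta,x)^{-1}\xi,\qquad
I(\zeta)=\F(\lambda,x_\zeta,\delta\xi_\zeta).$$
The function $I$ is holomorphic. For $z=Z(\zeta,x+h)$ we have
$\re(z-x_\zeta)^2\ge|h|^2/2$ by (b), and
$\xi_\zeta\cdot(z-x_\zeta)=\xi\cdot h+O(|h|^{1+\beta})$. Since
$-|h|^2/2+C\delta|h|^{1+\beta}\le C'\delta^{2/(1-\beta)}$, (c) gives
$$|I(\zeta)|\le C_\delta\exp\big(C\lambda\delta^{2/(1-\beta)}\big),
\qquad|\zeta|\le r/2.$$
For $(x,\xi)$ near $(x_0,\xi_0)$, the bound \eqref{small} holds for $I$ on a real
interval around $0$ which is independent of $\delta$. Fix $\delta$ small. As
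$2/(1-\beta)>2$, the two constants theorem gives $|I(t)|\le Ce^{-c'\lambda}$ for
real $|t|\le r/4$, uniformly in $(x,\xi)$. The map $(x,\xi)\mapsto(x_t,\xi_t)$ is
a homeomorphism, so it sends $(x_0,\xi_0)$ outside $\WF(\mu)$. Iterating in $t$
proves (iii). \fin

It remains to prove Proposition \ref{flows}.

\subsection{Coordinates and Notation}

Fix a small $\rho>0$ such that the nearest point projection $\pi$ onto $M$ is
analytic for $\dist(x,M)<5\rho$. Analytic maps are extended holomorphically
without change of name. In particular $\pi$ is a retraction onto the
complexification $X\subset\C^N$ of $M$. The density $\vol_M$ extends to a
holomorphic form on $X$, twisted by the orientation of $M$, so Stokes' theorem
allows us to deform integrals over $M$ inside $X$.

Let $P_x$ be the orthogonal projection onto $T_xM$ and $T_x^\perp$ its kernel.
Near $x$, $X$ is a graph over $x+T_xM\otimes\C$. For small $y\in T_xM$ let
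$\Psi(x,y)$ be the point of $X$ over $x+iy$. Then
$$\Psi(x,y)=x+iy+O(|y|^2),\qquad\pi(\re\Psi(x,y))=x,$$
and $(x,y)$ are coordinates on $X$ near $M$. In these coordinates an analytic
diffeomorphism $F$ of $M$ acts by
\begin{equation}\label{act}
(x,y)\mapsto\big(Fx+O(|y|^2),\ DF_x\,y+O(|y|^2)\big),
\end{equation}
with smooth remainders.

For $G:\R^N\to\R^N$ put $\gr G=\{x+iG(x):x\in\R^N\}$. Let $\chi$ be a smooth
cutoff, equal to $1$ for $\dist(x,M)\le2\rho$ and supported where
$\dist(x,M)<3\rho$. To a small section $g$ of $TM$ we associate
$$\Gamma_g=\{\Psi(x,g(x)):x\in M\},\qquad
\tilde g(x)=\chi(x)\im\Psi(\pi x,g(\pi x)).$$
Thus $\Gamma_g\subset X\cap\gr\tilde g$.

The next function will keep our constructions inside $X$. Put
$$\psi(z)=\max\big(0,-\re(z-\pi z)^2\big)\quad\hbox{if }\dist(\re z,M)\le2\rho,$$
and $\psi(z)=0$ otherwise. It is continuous and plurisubharmonic on a thin tube
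around $\R^N$. If $z\in X$ is close to $x\in M$ and
$\omega\in T_x^\perp\otimes\C$, then $D\pi(x+t\omega)\omega=0$, and so
\begin{equation}\label{normal}
(z+\omega)-\pi(z+\omega)=\omega+O(|z-x|\,|\omega|).
\end{equation}
Taking $\omega$ real shows that $\psi=0$ on $\gr\tilde g$.

\subsubsection*{The family $\E$}

Put $\nu_n(x)=\|Df^n|E^s_x\|$ for $n>0$ and $\nu_n(x)=\|Df^n|E^u_x\|$ for $n<0$.
The inequalities defining partial hyperbolicity and bunching are strict. By
submultiplicativity there are $\sigma\in(0,1)$ and $\alpha'\in(0,\alpha)$ with
\begin{equation}\label{rates}
\|(Df^n|E^c_x)^{-1}\|\le C\nu_n(x)^{-\sigma},\qquad
K_n(x)\le C\nu_n(x)^{-\alpha'}\qquad(n\ne0).
\end{equation}
Choose $m\in(0,1)$ smaller than all the ratios $\nu_{n+1}/\nu_n$ and
$\nu_{-n-1}/\nu_{-n}$, $n>0$. Choose a power of two $q$ such that
$\nu_{n'}\le m\nu_n$ whenever $nn'>0$ and $|n'|\ge|n|+q$.

Let $E'$ be a smooth bundle close to $E^c$, to be fixed below. Let $\Pi^s,\Pi^u$
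be the projections onto the first two factors of
$\R^N=E^s\oplus E^u\oplus E'\oplus T^\perp$, and put $\Pi=\Pi^s+\Pi^u$. They are
$\alpha$-H\"older, and bounded independently of $E'$. Fix $c_0>0$ such that
$c_0|\Pi^s\epsilon|$ and $c_0|\Pi^u\epsilon|$ are at most $1/(8q)$ for all
$\epsilon\in\{\pm1\}^N$.

Let $L$ be a large number and
$$O_n=\{x\in M:c_0m<L\nu_n(x)<c_0\}.$$
The sets $O_n$ with $n>0$ cover $M$, and so do those with $n<0$. Take smooth
partitions of unity $(\chi_n)_{n>0}$ and $(\chi_n)_{n<0}$ subordinate to these
covers. Only indices $|n|\le C\log L$ occur. For these, $f^{\pm n}$ has Lipschitz
constant at most $L^{C_1}$, with $C_1$ independent of $L$.

Divide the indices into $2q$ classes $J$, by sign and by residue modulo $q$.
Within a class the sets $O_n$ are disjoint. Let $\E$ be the family of fields
$$v_{J,\epsilon}=\sum_{n\in J}\chi_n\Pi^*\epsilon,\qquad\epsilon\in\{\pm1\}^N,$$
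where $*=s$ for positive classes and $*=u$ for negative ones. We have
$\sum_Jv_{J,\epsilon}=\Pi\epsilon$, so $\E$ spans $E^s\oplus E^u$.

By \eqref{rates} we can take $E'$ so close to $E^c$, depending on $L$, that for
$F=f^{-n}$ and $Fx\in O_n$,
\begin{equation}\label{center}
\begin{gathered}
|DF_x(P-\Pi)_x|\le CL^\sigma,\\
|DF_x(P-\Pi)_x|\;|(P-\Pi)_xDF_x^{-1}|\le CL^{\alpha'}.
\end{gathered}
\end{equation}
Finally fix exponents $a,b,\beta$, independent of $L$, with
\begin{equation}\label{exps}
\alpha'<b<a<\alpha,\quad0<\beta<\alpha,\quad a(1-\beta)>b,\quad
\alpha'+(C_1+1)\beta<b.
\end{equation}

\noindent{\bf Notation.} For a scale $r>0$ we use the submultiplicative norm
$$\|h\|=\|h\|_r=\sup|h|+r^\beta\sup_{x\ne x'}\frac{|h(x)-h(x')|}{|x-x'|^\beta}.$$
In sections \ref{bishop} and \ref{dyn}, the constants written $C$ or $O(\cdot)$
are {\bf independent of $L$}. The estimates hold for $r$ small depending on $L$,
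and $o(\cdot)$ refers to $r\to0$ with $L$ fixed. Constants written $C_L$ or $c_L$
may depend on $L$. For instance $C_Lr^\alpha=o(r^a)$.

H\"older fields and projections $v$ on $M$ are extended to $\R^N$ as
$\chi\cdot(v\circ\pi)$. We write $v_r$ for the mollification at scale $r$. Then
\begin{equation}\label{moll}
\sup|v_r-v|+r\|Dv_r\|\le C_Lr^\alpha,\qquad\|v_r-v\|=o(1).
\end{equation}

\subsection{Deformations}

\begin{definition}
A set $S\subset\C^N$ is {\bf $\theta$-admissible} if there is $B$ such that
$|W(\lambda,z)|\le Be^{\lambda\theta^2}$ for all $z\in S$ and $\lambda>0$.

A {\bf frame} of scale $r$ and thickness $\theta$ is a family $(g_v)_{v\in\E}$ of
$C^{1,\beta}$ sections of $TM$ such that each $\gr\tilde g_v$ is
$\theta$-admissible and
\begin{equation}\label{frame}
\sup|g_v-rv|\le r^{1+a},\qquad\|Dg_v\|_r\le r^b.
\end{equation}
\end{definition}

We shall never need to control $B$. Since $u$ is real, admissibility is preserved
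by complex conjugation. The next lemma says that $\mu$, as an analytic
functional, is carried by a neighborhood of any admissible graph.

\begin{lemma}\label{carry}
Let $\Omega=\{z:\dist(\re z,M)<2\rho,\ |\im z|<\rho_1\}$. Let $G$ be $C^1$ with
$|DG|\le1$, and let $\gr G$ be $\theta$-admissible with constant $B$. Suppose
that $\theta>0$ and $\sup|G|$ are small, in terms of $\rho$ and $\rho_1$. Then
for every $H$ holomorphic on $\Omega$,
$$\Big|\int H\,d\mu\Big|\le C'\sup\{|H(x+iG(x)+\omega)|:
\dist(x,M)\le\rho,\ |\omega|\le5N\theta\},$$
where $C'$ depends on $\mu,B,\theta$ but not on $G$ or $H$.
\end{lemma}

\pf{Lemma \ref{carry}} Normalize the supremum to be $1$. Let $\mathcal D$ be the
part of $\gr G$ over $\dist(x,M)\le\rho$. The entire function
$h_t=(4\pi t)^{-N/2}W(1/4t,\cdot)$ satisfies $\partial_th_t=\Delta h_t$, where
$\Delta=\sum\partial_{z_j}^2$. Put $t_k=\theta^2/k$. For $1\le l\le k$ and
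$t\le t_k$, Cauchy's inequalities give
\begin{equation}\label{cauchy}
\frac{t^l}{l!}|\Delta^lH|\le\frac{t^l(2l)!}{l!}\Big(\frac2{5\theta}\Big)^{2l}
\le e^{-l}(l/k)^l
\end{equation}
within distance $5N\theta/2$ of $\mathcal D$. Define
$$\Sigma_k(t)=\sum_{l<k}\frac{(-t)^l}{l!}\int_{\mathcal D}h_t\,\Delta^lH\,dz.$$
For holomorphic $H_1$, the form $(H_1\Delta h_t-h_t\Delta H_1)\,dz$ has a
primitive whose coefficients are $\pm(H_1\partial_jh_t-h_t\partial_jH_1)$. On
$\partial\mathcal D$, $h_t$ and its gradient are $O(e^{-c/t})$. By Stokes'
theorem and \eqref{cauchy}, the derivative of $\Sigma_k$ telescopes to
$$\Sigma_k'(t)=\frac{(-t)^{k-1}}{(k-1)!}\int_{\mathcal D}h_t\,\Delta^kH\,dz
+O(e^{-c/t}),\qquad t\le t_k.$$
For $t_{k+1}\le t\le t_k$ we have $|h_t|\le C'k^{N/2}e^{k/4}$ on $\mathcal D$.
Hence
$$|\Sigma_{k+1}(t_{k+1})-\Sigma_k(t_k)|\le
C'\big(k^{N/2+2}e^{-3k/4}+e^{-ck/\theta^2}\big).$$
This is summable, so $|\Sigma_k(t_k)|\le C'$ for all $k$.

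On the other hand, \eqref{cauchy} holds up to a factor depending on $H$ on the
whole region between $\mathcal D$ and $\R^N$. So
$\sum_{l<k}(-t_k\Delta)^lH/l!$ tends to $H$ uniformly there. Moving $\mathcal D$
to $\R^N$ costs $O(e^{-c/t_k})$, and on $\R^N$ the measures $h_t\,dx$ are bounded
and tend to $\mu$. Therefore $\Sigma_k(t_k)\to\int H\,d\mu$. \fin

\subsection{Frames at Small Scales}

\begin{lemma}\label{char}
If $(x_0,\xi_0)\in\WF(\mu)$, then $\xi_0$ annihilates $E^s_{x_0}\oplus E^u_{x_0}$.
\end{lemma}

\pf{Lemma \ref{char}} By symmetry we treat $E^s$. Suppose that
$\xi_0\cdot v(x_0)<0$ for some H\"older section $v$ of $E^s$. Increase $\nu$
slightly, keeping $\tau\nu^\kappa<1$.

Apply the Hadamard--Perron theorem \cite{HPS} to the holomorphic extension of
$f$ along the orbit of $x\in M$. It gives a complex local stable manifold of
uniform size, which is a graph over $E^s_x\otimes\C$. The graph is holomorphic,
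being a uniform limit of graph transforms of holomorphic graphs. Let
$\phi(\zeta,x)$ be its point over $x+\zeta v(x)$. For $\zeta$ in a fixed disc,
$$\phi(\zeta,x)=x+\zeta v(x)+O(|\zeta|^2),\qquad
|f^n\phi(\zeta,x)-f^nx|\le C\nu^n|\zeta|\quad(n\ge0).$$
For real $\zeta$, $\phi$ is uniformly H\"older in $x$, because the stable
foliation is H\"older \cite{PSW}. By the two constants theorem the same is true,
with another exponent, for complex $\zeta$ in a smaller disc.

Fix a small $s>0$. By Jackson's approximation theorem, applied to a compactly
supported extension of $u$, there are entire functions $u_n$ with
$|u_n-u|\le C\nu^{n\kappa}$ on $M$ and $|u_n|\le C$ for $|\im z|\le\nu^n$. Put
$U_n=A_n(u_n\circ f^n)+\varphi_n$. By \eqref{eq},
$|U_n-u|\le C(\tau\nu^\kappa)^n$ on $M$. For a suitable $\Lambda>1$, $U_n$ is
holomorphic and bounded by $\Lambda^n$ on the $\Lambda^{-n}$ neighborhood in $X$
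of $\{\phi(it,x):0\le t\le s,\ x\in M\}$.

Mollify $\phi(is,\cdot)$ at an exponentially small scale and apply $\pi$. This
gives a smooth map $M\to X$, homotopic to the inclusion within that
neighborhood, at distance less than $\Lambda^{-n}$ from $\phi(is,\cdot)$, and
with derivative at most exponential in $n$. For large $n$, inequality
\eqref{phase} holds on its image, with $v$ in place of $V$. Replace $u$ by $U_n$
in $\F$ and move the integral to this image. For $(x,\xi)$ near $(x_0,\xi_0)$ we
obtain
$$|\F(\lambda,x,\xi)|\le C(\tau\nu^\kappa)^n+\Lambda_1^ne^{-c\lambda},$$
with $\Lambda_1$ independent of $n$. Taking $n$ to be the integer part of a small
multiple of $\lambda$ shows that $(x_0,\xi_0)\notin\WF(\mu)$. \fin

\begin{lemma}\label{start}
Fix $L$ and $\delta>0$. For every small $r$ there is a frame of scale $r$ and
thickness $\delta r$.
\end{lemma}

\pf{Lemma \ref{start}} Take $g_v=rPv_r$. Then \eqref{frame} follows from
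\eqref{moll}. For $x_0\in M$, let the $y_j$ be the nonzero vectors among
$v(x_0)\pm\frac\delta4\mathbf e_k$, where $(\mathbf e_k)$ is the standard basis
of $\R^N$. By Lemma \ref{char} they can be used in \eqref{shift}. For $x$ near
$x_0$ and $r$ small we have $|\tilde g_v(x)-ry_j|\le\delta r$, so \eqref{shift}
with $t=r$ gives the required bound on $W$. Finitely many of these neighborhoods
cover $M$. Outside their union $|\tilde g_v(x)|\le\dist(x,M)$ for small $r$, and
there $W$ is bounded. \fin

\subsection{Resolution of a Bishop Problem}\label{bishop}

Let $w,v_1,\dots,v_k$ be $\alpha$-H\"older vector fields on $\R^N$, independent
of $r$, with supremum $O(1)$. A {\bf $k$-family} with center $w$ and directions
$v_1,\dots,v_k$ is a map $G:\R^N\times[-r/2,r/2]^k\to\R^N$ such that
\begin{gather}
G(x,p)=rw(x)+\textstyle\sum_jp_jv_j(x)+O(r^{1+a}),\label{F1}\\
\|D_xG\|=O(r^b),\qquad\|D_pG\|=O(1),\label{F2}\\
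\sup|\partial_{p_j}G-v_j|=o(1),\qquad\|(D_xG)v_j\|=o(r^b)\qquad(j\le k).\label{F3}
\end{gather}
The last estimate is the important one: the slope of $G$ is negligible in the
directions $v_j$. The next lemma adds one such direction and keeps the others.

\begin{lemma}\label{strip}
Let $G_\pm$ be $k$-families with centers $w\pm v$ and directions
$v_1,\dots,v_k$, and let $S=\{\zeta\in\C:|\im\zeta|<r\}$.

(i) For each $(x,p)$ there is a unique holomorphic map $Z(\cdot,x,p):S\to\C^N$
with bounded imaginary part and $\re Z(0,x,p)=x$, whose boundary values on
$\im\zeta=\pm r$ lie almost everywhere in $\gr G_\pm(\cdot,p)$.

(ii) Write $Z'=\partial_\zeta Z$. For $|\zeta|\le3r/4$,
$$\|D_xZ-I\|=O(r^b),\qquad Z'=v(x)+O(r^a).$$

(iii) There is a $(k+1)$-family $G$ with center $w$ and directions
$v_1,\dots,v_k,v$ such that $Z(t+is,\R^N,p)=\gr G(\cdot,p,s)$ for $t\in\R$ and
$|s|\le r/2$.

(iv) If all the graphs of $G_\pm$ are $\theta$-admissible with constant $B$, and
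$\psi=0$ on them, then the same holds for all the graphs of $G$.
\end{lemma}

\pf{Lemma \ref{strip}} Give $\partial S$ the harmonic measure of the point $0$.
For a real function $h$ on $\partial S$, let $\mathcal Kh$ be the holomorphic
function whose imaginary part is the Poisson integral of $h$ and whose real part
vanishes at $0$. Let $Th$ be the boundary value of $\re\mathcal Kh$. By
M.~Riesz's theorem $T$ is bounded on $L^2$ and $L^4$, with norms independent of
$r$. Also
\begin{equation}\label{int}
|\partial_\zeta^j\mathcal Kh(\zeta)|\le C_jr^{-j}|h|_{L^2},\qquad|\zeta|\le3r/4.
\end{equation}

\noindent{\bf (A) Existence.} Let $G_*$ stand for $G_\pm$ on the two sides of
$S$. The problem in (i) is Bishop's equation
$$\xi=x+Th,\qquad h=G_*(\xi,p),$$
for the real part $\xi$ of the boundary value, and then $Z=x+\mathcal Kh$. By
\eqref{F2} it is a contraction in $L^4$. This proves (i). It also shows that
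$|\xi-x|_{L^4}=O(r)$ and that $(x,p)\mapsto\xi\in L^4$ has Lipschitz constant
$O(1)$. Uniqueness gives
\begin{equation}\label{transl}
Z(\zeta+t,x,p)=Z(\zeta,\re Z(t,x,p),p),\qquad t\in\R.
\end{equation}
By \eqref{F1}, we have
$h=rw(x)+\sum p_jv_j(x)+(\im\zeta)v(x)+O(r^{1+a})$ in $L^4$. Hence, by
\eqref{int},
\begin{equation}\label{Z}
Z=x+\zeta v(x)+i\big(rw(x)+\textstyle\sum p_jv_j(x)\big)+O(r^{1+a}),
\qquad Z'=v(x)+O(r^a).
\end{equation}

\noindent{\bf (B) Derivatives.} The remainder in the first order Taylor formula
for $G_*$ has order $1+\beta\le2$. Together with the Lipschitz bound in $L^4$,
this shows that $\xi$ and $h$ are differentiable with values in $L^2$, and that
their derivatives solve the linearized equation
$$\dot\xi=\dot x+T\dot h,\qquad
\dot h=D_xG_*(\xi,p)\dot\xi+D_pG_*(\xi,p)\dot p.$$
For a function $\eta$ of $(x,p)$ with values in $L^4$, let $\|\eta\|_*$ be its
supremum in $L^4$ plus $r^\beta$ times its $\beta$-H\"older seminorm in $L^2$.
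The operator $T$ is bounded for this norm. H\"older's inequality and the
Lipschitz bound give, for any matrix functions $B_\pm(x,p)$,
$$\|B_*(\xi,p)\,\eta\|_*\le C\max\|B_\pm\|\;\|\eta\|_*.$$
Solving the linearized equation by a Neumann series, we find
$$\|D_x\xi-I\|_*+\|D_xh\|_*=O(r^b),\qquad\|D_p\xi\|_*+\|D_ph\|_*=O(1),$$
and $\partial_{p_j}h=v_j(x)+o(1)$ in $L^4$. For $j\le k$ write
$$(D_xh)v_j(x)=\big((D_xG_*)v_j\big)(\xi,p)+
D_xG_*(\xi,p)\big[v_j(x)-v_j(\xi)+(D_x\xi-I)v_j(x)\big].$$
The bracket is $o(1)$ in the norm $\|\cdot\|_*$, so the left side is $o(r^b)$ in
that norm. By \eqref{int}, with norms taken in all the variables $(\zeta,x,p)$,
\begin{equation}\label{DZ}
\begin{gathered}
\|D_xZ-I\|=O(r^b),\qquad\|(D_xZ-I)v_j\|=o(r^b),\\
\|D_pZ\|=O(1),\qquad\sup|\partial_{p_j}Z-iv_j|=o(1).
\end{gathered}
\end{equation}
This proves (ii). Moreover $Z'$ has Lipschitz constant $O(1/r)$ in all variables.
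Use this bound at distances below $r^{1+a}$ and \eqref{Z} at larger distances.
With \eqref{exps} we get
\begin{equation}\label{gain}
\|Z'-v\|=O(r^{a(1-\beta)})=o(r^b).
\end{equation}

\noindent{\bf (C) The new family.} By \eqref{DZ}, the map
$x\mapsto R=\re Z(is,x,p)$ is a diffeomorphism of $\R^N$, and
$(x,p,s)\mapsto(R,p,s)$ is bi-Lipschitz with constants $O(1)$. Define
$G(R,p,s)=\im Z(is,x,p)$. The description of the graphs in (iii) follows from
\eqref{transl}. Differentiation gives
\begin{gather*}
D_xG=(\im D_xZ)(D_xR)^{-1},\qquad D_pG=\im D_pZ-(D_xG)D_pR,\\
\partial_sG=\re Z'+(D_xG)\im Z'.
\end{gather*}
Replacing $v_j(x)$ by $v_j(R)$ changes it by $o(1)$ in the norm $\|\cdot\|$, and
likewise for $v$. So \eqref{Z}, \eqref{DZ} and \eqref{gain} give
\eqref{F1}--\eqref{F3} for $G$, except for the bound on $(D_xG)v$.

To get that bound, note that the curve $t\mapsto Z(t+is,x,p)$ lies in
$\gr G(\cdot,p,s)$. Hence $(D_xG)\re Z'=\im Z'$, and \eqref{gain} gives
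$\|(D_xG)v\|=o(r^b)$. This proves (iii).

Finally $|W(\lambda,Z(\zeta,x,p))|$ and $\psi(Z(\zeta,x,p))$ are bounded
subharmonic functions on $S$. They are dominated by the Poisson integrals of
their boundary values, which gives (iv). \fin

\begin{corollary}\label{family}
Given a frame of scale $r$ and thickness $\theta$, there is a map
$G:\R^N\times Q\to\R^N$, where $Q=[-r/4q,r/4q]^N$, such that $G(x,0)=0$ and
\begin{equation}\label{G}
\begin{gathered}
G=\Pi p+O(r^{1+a}),\qquad\sup|D_pG-\Pi|=o(1),\qquad\|D_pG\|=O(1),\\
\|D_xG\|=O(r^b),\qquad\|(D_xG)\Pi\|=o(r^b).
\end{gathered}
\end{equation}
The union of the graphs $\gr G(\cdot,p)$ is $\theta$-admissible, and $\psi=0$ on
it.
\end{corollary}

\pf{Corollary \ref{family}} Each $\tilde g_v$ is a $0$-family with center $v$.
Lemma \ref{strip} with $k=0$ and $s=0$ turns two $0$-families into one whose
center is the mean of theirs. Apply this $\log_2(2q)$ times to the families with
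centers $v_{J,\epsilon}$. We get $0$-families $G_\epsilon$ with centers
$\Pi\epsilon/2q$. By conjugation symmetry we may take
$G_{-\epsilon}=-G_\epsilon$.

Now apply the lemma to the pairs which differ only in $\epsilon_1$, then to the
resulting pairs which differ only in $\epsilon_2$, and so on. After $N$ steps we
have an $N$-family with center $0$ and directions $\Pi\mathbf e_j/2q$. It is odd
in $p$, by uniqueness and the symmetry $Z\mapsto\overline{Z(\bar\zeta)}$.
Replace $p$ by $2qp$. The number of steps is independent of $L$, hence so are the
constants in \eqref{G}. \fin

\subsection{Action of the Dynamics}\label{dyn}

\begin{lemma}\label{step}
If $L$ is large, there are $\delta,r_0>0$ with the following property. If $r<r_0$
and there is a frame of scale $r$ and thickness $\theta\in(0,\delta r]$, then
there is a frame of scale $Lr$ and thickness $L\theta/2$.
\end{lemma}

\pf{Lemma \ref{step}} Let $G$ be given by Corollary \ref{family}, and fix
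$v=v_{J,\epsilon}\in\E$. We construct the section $g'$ of the new frame which
corresponds to $v$.

\bigskip

\noindent{\bf (A) Return to $X$.} For $x\in M$ and $p\in Q$, solve
$$Y=P_xG(\re\Psi(x,Y),p),\qquad Y\in T_xM,$$
by contraction. Since $\re\Psi(x,y)=x+O(|y|^2)$, the solution $Y(x,p)$ satisfies
\eqref{G} on $M\times Q$, and $Y(x,0)=0$.

Put $z=\Psi(x,Y)$. The point of $\gr G(\cdot,p)$ over $\re z$ is $z+i\omega$, with
$\omega\in T_x^\perp$. As $\psi(z+i\omega)=0$, \eqref{normal} forces $\omega=0$.
Thus
\begin{equation}\label{onX}
\Psi(x,Y(x,p))\in X\cap\gr G(\cdot,p).
\end{equation}

\noindent{\bf (B) Choice of the parameter.} Fix $n\in J$ and put $F=f^{-n}$. The
field
$$w(x)=L\,DF_x^{-1}\big[(\chi_n\Pi^*\epsilon)(Fx)\big]$$
is an $\alpha$-H\"older section of $E^s$ or $E^u$, with compact support in
$F^{-1}(O_n)$. By the definition of $O_n$ and $c_0$, $|w|\le1/(8q)$. Solve
\begin{equation}\label{feed}
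p=rw_r-\Pi_r\big(Y(x,p)-\Pi_rp\big).
\end{equation}
The right side is $rw+O(r^{1+a})$, and its derivative in $p$ is $o(1)$. So there
is a unique solution $p(x)\in Q$, and $|p(x)|\le r/(6q)$. Put $g(x)=Y(x,p(x))$.
Both $p$ and $g$ vanish where $w_r$ does. Differentiating \eqref{feed} and using
\eqref{moll}, we get, in the norm $\|\cdot\|$,
$$\big(I+\Pi_r(D_pY-\Pi_r)\big)Dp=-\Pi_rD_xY+o(r^b).$$
The inverse of the matrix on the left has norm $O(1)$. Hence $\|Dp\|$ and
$\|Dg\|$ are $O(r^b)$, while $\|(Dp)\Pi\|$ and $\|(Dg)\Pi\|$ are $o(r^b)$.

Equation \eqref{feed} also reads $\Pi_rg=rw_r+(\Pi_r^2-I)p$. Multiply this
identity and its derivative by $\Pi$, and use $\Pi^2=\Pi$ and \eqref{moll}. We
find $\Pi g=rw+o(r^{1+a})$ and $\|\Pi Dg\|=o(r^b)$. Since $g=Pg$, the normal part
of $Dg$ has norm $O(r)$. Altogether
\begin{equation}\label{g}
\begin{gathered}
\Pi g=rw+o(r^{1+a}),\qquad(P-\Pi)g=O(r^{1+a}),\\
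\|Dg\|=O(r^b),\qquad\|Dg-(P-\Pi)(Dg)(P-\Pi)\|=o(r^b).
\end{gathered}
\end{equation}

\noindent{\bf (C) The new section.} By \eqref{act}, $F(\Gamma_g)=\Gamma_{g'_n}$ for
a section $g'_n$ supported in $O_n$. At the point $x'$ corresponding to $x$,
$$|x'-Fx|+|g'_n(x')-DF_x\,g(x)|\le C_Lr^2,$$
$$\|Dg'_n(x')-DF_x\,Dg(x)\,DF_x^{-1}\|\le C_Lr,$$
the norm being taken in the variable $x$. By \eqref{g}, only the action of $DF$
on $E'$ matters here, and it is controlled by \eqref{center}. Passing from $x$ to
$x'$ and from scale $r$ to scale $Lr$ multiplies norms by at most
$CL^{(C_1+1)\beta}$. Therefore
$$|g'_n-Lr\chi_n\Pi^*\epsilon|\le CL^\sigma r^{1+a},\qquad
\|Dg'_n\|_{Lr}\le CL^{\alpha'+(C_1+1)\beta}r^b.$$
Put $g'=\sum_{n\in J}g'_n$. The sum has $O(\log L)$ terms, with disjoint
supports. By \eqref{exps}, $g'$ satisfies \eqref{frame} at scale $Lr$ when $L$ is
large.

\bigskip

\noindent{\bf (D) The new thickness.} We show that $\gr\tilde g'$ is
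$CL^\sigma\theta$-admissible. As $\sigma<1$, this will finish the proof.

Let $z\in\gr\tilde g'$. If $z$ is real, or if $\dist(\re z,M)\ge2\rho$, then
$W(\lambda,z)$ is uniformly bounded. Otherwise $\pi(\re z)$ lies in the support
of one $g'_n$. With the notation of (B) for this $n$, there is
$z_0=\Psi(x_0,g(x_0))$ such that
$$Fx_0\in O_n,\qquad\pi(\re Fz_0)=\pi(\re z),\qquad\im Fz_0=\im z.$$
By \eqref{onX}, $z_0\in X\cap\gr G(\cdot,p_0)$, where $p_0=p(x_0)$. Equation
\eqref{eq} and a change of variables give
\begin{equation}\label{split}
W(\lambda,z)=\int_Me^{-\lambda(z-x)^2}\varphi_n\,\vol+
\int e^{-\lambda(z-Fx)^2}\tilde A(x)\,d\mu(x),
\end{equation}
with an analytic matrix $\tilde A$. Move the first integral to $\Gamma_{g'}$. Any
two points $z,z'$ of $\gr\tilde g'$ satisfy $\re(z-z')^2\ge0$, so this integral is
uniformly bounded.

In the second integral $F$ may stretch the stable or unstable directions by much
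more than $L$. We compensate by widening the Gaussian in those directions. Let
$E_0=(E^s\oplus E^u)_{Fx_0}$, and fix $\eta\in(0,1/2)$ with
$\sqrt\eta\,L^{C_1}\le1$. Let $\Q(\omega)=\eta\,\omega_1^2+\omega_2^2$, where
$\omega=\omega_1+\omega_2$ is the decomposition along $E_0$ and $E_0^\perp$. Then
\begin{equation}\label{gauss}
e^{-\lambda\omega^2}=c_\eta\lambda^{\dim E_0/2}\int_{E_0}
\exp\Big(-\lambda\Q(\omega+iy)-\frac{\lambda\eta}{1-\eta}|y|^2\Big)dy.
\end{equation}
So we must estimate $\int e^{\lambda\Phi_y}\,(\tilde A\circ\pi)\,d\mu$ for
$y\in E_0$, where
$$\Phi_y(z')=-\Q(z+iy-F\pi z')-(z'-\pi z')^2-\frac\eta{1-\eta}|y|^2.$$

Let $K$ be a large constant depending on $L$. Put $y^*=DF_{x_0}^{-1}y$ if
$|y|\le K\theta$, and $y^*=0$ otherwise. Choose $\delta$ so small, depending on
$L$ and $K$, that $p=p_0+y^*$ lies in $Q$. We apply Lemma \ref{carry} on
$\gr G(\cdot,p)$. Consider then
$$z'=x+iG(x,p)+\omega,\qquad\dist(x,M)\le\rho,\quad|\omega|\le5N\theta,$$
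and put $d=|\re(z'-z_0)|$. Since $\Pi_{x_0}y^*=y^*$, \eqref{G} gives
$$\im(z'-z_0)=y^*+\im\omega+o(1)(d+\theta).$$

The map $z'\mapsto(F\pi z',z'-\pi z')$ is holomorphic and real on real points,
and all imaginary parts are $O(r)$. So the derivative of its imaginary part in
$\re z'$ is $o(1)$, and so is the derivative of its real part in $\im z'$. Its
differential at $x_0$ is $(DF\,P,\,I-P)$. By \eqref{center} and the choice of
$\eta$, we have $\Q(DF\,P\im\omega)^{1/2}\le CL^\sigma\theta$. It follows that
\begin{gather*}
\Q\big(\im(z+iy-F\pi z')\big)^{1/2}\le
\sqrt\eta\,|y-DF_{x_0}y^*|+CL^\sigma\theta+o(1)d,\\
|\im(z'-\pi z')|\le C\theta+o(1)d.
\end{gather*}

For the real parts, consider $z'\mapsto(\pi(\re F\pi z'),\re(z'-\pi z'))$. On the
real tube $\dist(\cdot,M)\le2\rho$ this map is an embedding. For a fixed small
value of $\im z'$ it is $C^1$ close to that embedding, and its derivative in
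$\im z'$ is $o(1)$. Its value at $z_0$ is $(\pi(\re z),0)$. As $\pi$ is Lipschitz,
$$|\re(z-F\pi z')|+|\re(z'-\pi z')|\ge c_Ld-o(1)\theta.$$
The real parts thus contribute at most $-c_Ld^2+o(1)\theta^2$ to $\re\Phi_y$,
with a new $c_L>0$. This absorbs the terms $o(1)d^2$.

If $|y|\le K\theta$, then $y=DF_{x_0}y^*$, and so
$\re\Phi_y(z')\le CL^{2\sigma}\theta^2-\eta|y|^2$. If $|y|>K\theta$, use
$(s+t)^2\le(1+\eta/2)s^2+(1+2/\eta)t^2$ and $\eta/(1-\eta)\ge\eta+\eta^2$ to get
$$\re\Phi_y(z')\le-\frac{\eta^2}2|y|^2+\frac C\eta L^{2\sigma}\theta^2
\le-\frac{\eta^2}4|y|^2,$$
provided $K$ is large. In both cases
$\re\Phi_y(z')\le CL^{2\sigma}\theta^2-\eta^2|y|^2/4$. By Lemma \ref{carry} and
\eqref{gauss}, the second integral in \eqref{split} is at most
$B'\exp(C\lambda L^{2\sigma}\theta^2)$, with $B'$ independent of $z$ and
$\lambda$.

The constants were chosen in the order $L,\eta,K,\delta,r_0$, and all the terms
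$o(1)$ are uniform in $\theta\in(0,\delta r]$. \fin

\subsection{Proof of Proposition \ref{flows}}

Fix $L$ and $\delta$ as in Lemma \ref{step}, and let $r$ be small. For each $k$,
Lemma \ref{start} gives a frame of scale $L^{-k}r$ and thickness
$\delta L^{-k}r$. Applying Lemma \ref{step} $k$ times, we get a frame of scale
$r$ and thickness $\theta_k=2^{-k}\delta r$.

Fix $v\in\E$ and let $g_k$ be the corresponding section. By \eqref{frame} and
Ascoli's theorem, a subsequence converges in $C^1$ to a section $g$ satisfying
\eqref{frame}. If $z,z'\in\gr\tilde g$, then
$-\re(z-z'-\omega)^2\le3|\omega|^2$, since $|D\tilde g|\le1/2$. Apply Lemma
\ref{carry} on $\gr\tilde g_k$ to $H=e^{-\lambda(z-\cdot)^2}$. It shows that
$\gr\tilde g$ is $\theta$-admissible for
$\theta=\sqrt3\,(5N\theta_k+\sup|\tilde g_k-\tilde g|)$. Hence it is
$\theta$-admissible for {\bf every} $\theta>0$.

Let $Z$ be given by Lemma \ref{strip} with $k=0$ and $G_\pm=\pm\tilde g$. Part
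(b) follows from (ii) and \eqref{Z}. Part (c) follows from (iii), (iv) and Lemma
\ref{carry}.

By uniqueness, $Z$ is real for real $\zeta$. By \eqref{transl}, $Z(t,\cdot)$ is
the flow of the $C^1$ field $V=Z'(0,\cdot)=v+O(r^a)$. It remains to see that $V$
is tangent to $M$. For $x\in M$, the holomorphic function $(Z-\pi Z)^2$ of
$\zeta$ vanishes at $0$. Its real part is nonnegative near $0$, because
$\psi\circ Z=0$. So it vanishes identically. For real $t$ it equals
$\dist(Z(t,x),M)^2$, and (a) follows. $\blacksquare$

\section{Proof of the Main Results and Remarks}

\subsection{Proof of the Results on Accessible Systems}

The next lemma is proved by the orbit argument of Sussmann \cite{Su} and Stefan
\cite{St}. We give the details because our fields are only $C^1$.

\begin{lemma}\label{orbit}
Let $f$ be accessible. Let $\V$ be a family of $C^1$ vector fields on $M$ whose
span contains $E^s\oplus E^u$ everywhere, and let $\mathcal G$ be the group
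generated by their flows. Then at each $x$ the vectors $(h_*V)(x)$, with
$h\in\mathcal G$ and $V\in\V$, span $T_xM$.
\end{lemma}

\pf{Lemma \ref{orbit}} Let $\mathcal H_x$ be the span of these vectors. The
distribution $\mathcal H$ is $\mathcal G$-invariant. Each $h_*V$ has unique
integral curves, and its flow is $C^1$ and lies in $\mathcal G$. Choose such
fields forming a basis of $\mathcal H_x$, with flows $\phi^1,\dots,\phi^k$. For
small $t$, the map $t\mapsto\phi^1_{t_1}\cdots\phi^k_{t_k}(x)$ parametrizes a
$C^1$ submanifold $S_x$ with $TS_x=\mathcal H$ at each of its points. By Peano's
theorem and uniqueness of the integral curves, any other such integral manifold
through $x$ agrees with $S_x$ near $x$.

The sets $S_x$ therefore fit together into a partition of $M$ by connected
immersed $C^1$ manifolds. Each carries a continuous Riemannian metric, so it is
second countable.

We claim that $S_x$ contains a neighborhood of $x$ in its stable leaf. For small
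$v\in E^s_x$, consider the continuous section of $E^s$ near $x$ whose orthogonal
projection to $E^s_x$ is $v$. By Peano's theorem it has an integral curve
$[0,1]\to S_x$ starting at $x$. A $C^1$ curve tangent to $E^s$ lies in a stable
leaf \cite{BP,HPS}. So the curve ends at the point of the local stable leaf over
$x+v$, and the claim follows. The same argument applies to unstable leaves.

By connectedness, every stable or unstable leaf lies in one manifold of the
partition. By accessibility there is only one such manifold. Being second
countable and equal to $M$ as a set, it has the dimension of $M$. \fin

\pf{Theorem \ref{t2}} Realize the bundle as an analytic subbundle of
$M\times\R^\ell$ \cite{Gr}, and extend $A^{\pm1}$ by zero on the orthogonal
complement. Then $u$ satisfies \eqref{eq} and the other assumptions of section 2.
Let $(x,\xi)\in\WF(\mu)$. By parts (ii) and (iii) of Theorem \ref{prop}, $\xi$
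annihilates every vector $(h_*V)(x)$. By part (i) and Lemma \ref{orbit}, it
annihilates $T_xM$.

Take analytic coordinates $(x',x'')$ in which $M=\{x''=0\}$. Then
$\mu=u'(x')\otimes\delta(x'')$, where $u'$ is $u$ times a positive analytic
function. The transform $\F$ of $u'$ at $(x',\xi')$ equals that of $\mu$ at
$((x',0),(\xi',0))$. For $\xi'\ne0$ this point is not in $\WF(\mu)$. So $u'$ has
empty analytic wave front set, and $u$ is analytic. \fin

\pf{Theorem \ref{t1}} Over an accessible partially hyperbolic diffeomorphism,
every continuous solution of \eqref{coh} with H\"older data is H\"older
\cite[Theorem A.II]{Wi}. Apply Theorem \ref{t2} to the trivial line bundle, with
$\tau=1$. \fin

\pf{Corollary \ref{cor}} (A) By the H\"older section theorem \cite{BP,HPS}, the
bundles $E^s$ and $E^u$ of a $C^2$ partially hyperbolic map are H\"older, with an
exponent determined by the domination rates and by $\|Df^{\pm1}\|$. So one
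exponent $\alpha$ serves for all analytic $f$ which are $C^1$ close to $f_0$. For
$f_0$ the functions $K_n$ are uniformly bounded. Hence the inequalities of
Definition \ref{bunch} hold for some $n$, and they persist near $f_0$.

(B) Apply Theorem \ref{t2}, with $\kappa$ large, to the action of $f$ on the
tensor bundle.

(C) If $e^u\vol_M$ is invariant, then $u\circ f-u=-\log|\det Df|$, so $u$ is
analytic by Theorem \ref{t1}. Next, Definition \ref{bunch} implies that a high
iterate $f^n$ is center bunched. For an accessible, center bunched, volume
preserving $C^2$ map and H\"older data, measurable solutions agree almost
everywhere with continuous ones \cite[Theorem A.III]{Wi}. A measurable solution
of \eqref{coh} also solves the equation for $f^n$ with data
$\sum_{j<n}\varphi\circ f^j$. It therefore has a continuous representative, which
solves \eqref{coh} everywhere, and Theorem \ref{t1} applies. $\blacksquare$

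\subsection{Necessity of the Hypotheses}\label{examples}

We end with two standard examples.

\bigskip

\noindent{\bf Example.} Let $f$ be the product of a hyperbolic automorphism of
$\mathbb T^2$ and the rotation $t\mapsto t+\vartheta$ of $\R/\Z$. Choose
$\vartheta$ irrational with $\dist(q_j\vartheta,\Z)\le e^{-q_j}$ for an
increasing sequence of positive integers $q_j$. Then $f$ is bunched but not
accessible. The function $u=\sum e^{-\sqrt{q_j}}\cos2\pi q_jt$ is $C^\infty$ and
not analytic, while $u\circ f-u$ is analytic.

\bigskip

\noindent{\bf Example.} Let $f$ be an automorphism of the Heisenberg nilmanifold
covering a hyperbolic automorphism of $\mathbb T^2$ with eigenvalues
$\nu^{\pm1}$. It is accessible and bunched. Let $\varphi$ be the pull back of
$\cos2\pi x_1$, and let $\tau>1$. The series
$u=\sum_{n\ge0}\tau^{-n}\varphi\circ f^n$ solves $u=\tau^{-1}u\circ f+\varphi$.
Its $n$-th term has frequency comparable to $\nu^{-n}$. So $u$ belongs to
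$C^\kappa$ whenever $\tau\nu^\kappa>1$, but it is not analytic. The threshold in
Theorem \ref{t2} is therefore sharp.

\end{document}
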